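\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\crk}{Crk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\F}{\mathbb F}
\newcommand{\ddt}{\textup{\texttt{DDT}}}
\newcommand{\bct}{\textup{\texttt{BCT}}}
\newcommand{\pole}{\mathcal P}

\begin{document}
\title{On the Boomerang Uniformity of\\ Permutations of Arbitrary Carlitz Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many S-boxes of high algebraic degree are obtained by changing the inverse function of $\F_q$, $q=2^n$, at a few points, and the Carlitz rank measures the size of the change. Jeong, Koo and Kwon studied when a permutation of Carlitz rank three has boomerang uniformity six. In this paper, we determine the boomerang uniformity of all modifications of the inverse function of Carlitz rank three, and we treat every rank $m$. The boomerang uniformity of such a modification is at most $4m+2$, and it is at least six for $2\le m\le(\frac15-o(1))q$. Both bounds are sharp. In particular, for every $m\ge3$ and every $n$ exceeding a constant multiple of $m$, there is a differentially $4$-uniform permutation of Carlitz rank $m$ with boomerang uniformity six. We also raise the lower bound for the Carlitz rank of an APN permutation, other than one of rank one, from about $q/6$ to $(\frac13-o(1))q$.
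\end{abstract}

\section{Introduction}

The S-boxes of a block cipher are usually permutations of $\F_q$ with $q=2^n$, and several attacks on the cipher are governed by tables attached to these permutations. For the boomerang attack of Wagner \cite{Wag99}, the relevant table is the Boomerang Connectivity Table (BCT) of Cid et al.\ \cite{CHP18}. Its largest nontrivial entry is the boomerang uniformity, introduced by Boura and Canteaut \cite{BC18}, who computed it for the inverse function.

Since the inverse function has high algebraic degree, much work has been devoted to its modifications. Their differential uniformity is studied, for instance, in \cite{LWY13,ZHS14,Cal21,JKK22}. Less is known about their boomerang uniformity. Li et al.\ \cite{LQSL19} computed it when the images of $0$ and $1$ are exchanged, and Calderini and Villa \cite{CV20} computed it for some modifications on $\F_4$.

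Jeong, Koo and Kwon \cite{JKK20} organized these examples by the Carlitz rank of \cite{ACMT09}. Their main theorem is a criterion, in terms of five polynomials, for a permutation of rank three to have boomerang uniformity six. They left open the values above six and all ranks $m\ge4$. They also proved that an APN permutation in even dimension has rank at least $q/6$. For odd $n$, Mihaila and Thornburgh \cite{MT25} proved that every other APN function differs from the inverse function at about $q/6$ points or more.

In this paper, we describe each entry of the BCT through the orbits of a dihedral group of M\"obius transformations, and obtain the following results.
\begin{enumerate}[(1)]
\item In rank three, we determine the boomerang uniformity for every parameter and every $n\ge4$. Its values are $6,8,10,12$ and $14$ (Theorem \ref{three}).
\item In rank $m$, it is at most $4m+2$, and we decide when this value occurs (Theorem \ref{upper}). Every entry larger than six can be found by solving equations of degree at most four (Theorem \ref{critical}).
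\item Boomerang uniformity at most four is impossible for $2\le m\le(\frac15-o(1))q$, and the APN property is impossible for $2\le m\le(\frac13-o(1))q$ (Theorem \ref{lower}).
\item The optimal pair, differential uniformity four and boomerang uniformity six, occurs in every rank $m\ge3$ as soon as $n\ge cm$, where $c$ is an absolute constant (Theorem \ref{exist}).
\end{enumerate}
In (1) and (2) we exclude permutations that are linear outside $m$ points. We follow \cite{JKK20} in sorting solutions by the number of poles they contain, but our proofs do not depend on the results of that paper.

The paper is arranged as follows. Section 2 fixes the notation. Section 3 describes the BCT by orbits and proves (2). Sections 4, 5 and 6 prove (1), (3) and (4). Section 7 gives applications to counting and to modifications on subfields, and Section 8 concludes.

\section{Preliminaries}

Let $\tr$ be the absolute trace of $\F_q$. For a permutation $F$ of $\F_q$ and $a,b\in\F_q^*$, put
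\begin{align*}
\ddt_F(a,b)&=\#\{x: F(x)+F(x+a)=b\},\\
\bct_F(a,b)&=\#\{x: F^{-1}(F(x)+b)+F^{-1}(F(x+a)+b)=a\}.
\end{align*}
Their maxima are the differential uniformity $\Delta_F$ and the boomerang uniformity $\delta_F$. Both are invariant under affine equivalence. One has $\Delta_F\le\delta_F$, and $\delta_F=2$ if and only if $F$ is APN, that is, $\Delta_F=2$ \cite{CHP18,BC18}. The Carlitz rank $\crk(F)$ is the least number of inversions $x^{q-2}$ needed to write $F$ as a composition of inversions and linear polynomials.

For a permutation $\pi$ of $\F_q\cup\{\infty\}$ with $\pi(\infty)=0$, define a permutation of $\F_q$ by
$$f_\pi(x)=1/\pi(x).$$
Its \emph{poles} are the elements of $\pole=\{x\in\F_q:\pi(x)\neq x\}$. Thus $0\in\pole$, and $f_\pi(x)=1/x$ outside $\pole$. We write $\ell=\#\pole$. The following lemma restates known facts \cite{ACMT09,Zie14,JKK20}.

\begin{lemma}\label{form}
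Let $\crk(F)=m$. Either $F$ agrees with a linear polynomial outside $m$ points, or, up to linear polynomials on both sides, $F=f_\pi$ with $\pi$ a product of $m$ transpositions $(\infty\ p)$, so that $\ell\le m$. Conversely, if $q\ge2\ell+2$, then $\crk(f_\pi)\ge\ell$, with equality when $\pi$ is a cycle.
\end{lemma}
\begin{proof}
Extend permutations of $\F_q$ by $\infty\mapsto\infty$. Then $(F+c)^{q-2}=\frac1{F+c}\circ(\infty\ p)$ with $p=F^{-1}(c)$. By induction, a composition with $m$ inversions has the form $R\circ(\infty\ p_1)\cdots(\infty\ p_m)$ with $R$ a M\"obius map, and all choices of the $p_i$ occur. The $p_i$ determine $R$ up to a linear polynomial on the left, which does not affect the number of inversions. The two alternatives are $R(\infty)=\infty$ and $R(\infty)\ne\infty$.

A cycle with $\ell$ poles is a product of $\ell$ such transpositions. If $\crk(f_\pi)<\ell$, the corresponding $R$ agrees with $1/x$ at three or more points. Then $R=1/x$, and there are fewer than $\ell$ poles, a contradiction.
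\end{proof}

In the first case $\Delta_F\ge q-2m$. In the second case we call $F$ \emph{nondegenerate}.

\section{Short Orbits and the Boomerang Connectivity Table}

\subsection{A Dihedral Group}

Fix $a,b\in\F_q^*$, and put
$$k=ab,\qquad \sigma(x)=x+a,\qquad \tau(x)=\frac{x}{bx+1},\qquad \rho(x)=\tau\sigma(x)=\frac{x+a}{bx+k+1}.$$
Let $d$ be the order of $\rho$. Let $\Gamma$ be the graph on $\F_q\cup\{\infty\}$ with $\sigma$-edges $\{x,\sigma x\}$ for $x\ne\infty$ and $\tau$-edges $\{x,\tau x\}$ for $x\ne0$. Define $U_0=0$, $U_1=1$, $U_{j+1}=kU_j+U_{j-1}$ and $V_j=U_j+U_{j+1}$. Thus $U_2=k$, $U_3=k^2+1$, $U_4=k^3$, and
\begin{gather*}
V_1=k+1,\quad V_2=k^2+k+1,\quad V_3=k^3+k^2+1,\quad V_4=(k+1)(k^3+k+1),\\
V_5=k^5+k^4+k^2+k+1,\quad V_6=k^6+k^5+k^4+k+1.
\end{gather*}

\begin{lemma}\label{dihedral}
The order $d$ is odd, $d\ge3$, and $d\mid 2j+1$ if and only if $V_j=0$. The components of $\Gamma$ are:
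\begin{enumerate}[$(a)$]
\item one path $\gamma_0=0,\ \gamma_1=\sigma(0),\ \gamma_2=\rho(0),\ldots,\gamma_{d-1}=\infty$;
\item the pair of fixed points of $\rho$, which are the roots of $y^2+ay+a/b$; this pair is present if and only if $\tr(1/k)=0$, or equivalently $d\mid q-1$;
\item cycles of length $2d$.
\end{enumerate}
Moreover,
\begin{equation}\label{path}
\gamma_{2j}=\rho^j(0)=\frac{aU_j}{V_j},\qquad \gamma_{2j+1}=\frac{aU_{j+1}}{V_j},\qquad \rho^{-j}(\infty)=\frac{V_j}{bU_j}.
\end{equation}
\end{lemma}
\begin{proof}
The matrix of $\rho$ has determinant $1$ and trace $k\ne0$. Its eigenvalues $\lambda^{\pm1}$ are distinct and have odd order $d$, and they lie in $\F_q$ if and only if $\tr(1/k)=0$. All nontrivial powers of $\rho$ have the same two fixed points, which $\sigma$ and $\tau$ exchange. The group $\langle\sigma,\tau\rangle$ is dihedral of order $2d$. Its reflections are conjugate, and each has one fixed point. Hence $0$ and $\infty$ lie in one orbit of size $d$, and all remaining orbits are regular. Finally, $\rho^j=U_j\rho+U_{j-1}I$ as matrices, which gives \eqref{path} and the assertion on $V_j$.
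\end{proof}

Let $f=f_\pi$. The map $\tau_f(x)=f^{-1}(f(x)+b)$ equals $\pi^{-1}\tau\pi$. Both $\sigma$ and $\tau_f$ are involutions of $\F_q$ without fixed points, and $\bct_f(a,b)$ counts the $x$ with $\sigma\tau_f(x)=\tau_f\sigma(x)$. Call an orbit of $\langle\sigma,\tau_f\rangle$ \emph{short} if it has size $2$ or $4$. Then
\begin{center}
$\bct_f(a,b)$ is the total size of the short orbits,
\end{center}
and $\ddt_f(a,b)$ is the total size of the orbits of size $2$.

These orbits can be read from $\Gamma$. Cut $\Gamma$ into \emph{segments} at the poles and at $\infty$. For each pole $s$, join the segment ending at $s$ with a $\sigma$-edge to the segment ending at $\pi(s)$ with a $\tau$-edge. The resulting cycles are the orbits, and the size of an orbit is its number of edges. We draw two consequences.
\begin{itemize}
\item The only possible short orbit without poles is the pair in Lemma \ref{dihedral}$(b)$. We call it the \emph{central} orbit.
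\item Call a short orbit with exactly one pole \emph{simple}. A pole $s$ lies in a simple orbit of size $2e$, $e\in\{1,2\}$, if and only if $\rho^e(s)=\pi(s)$ and the intermediate points (namely $\sigma s$, and for $e=2$ also $\rho s$ and $\sigma\rho s$) avoid $\pole\cup\{\infty\}$.
\end{itemize}

\begin{theorem}\label{upper}
A nondegenerate permutation of Carlitz rank $m$ has boomerang uniformity at most $4m+2$. This value occurs if and only if $4m+1$ divides $q-1$.
\end{theorem}
\begin{proof}
There are at most $m$ short orbits with poles and one without, which gives the bound. Equality requires $\ell=m$, so that $\pi$ is a cycle. It also requires $m$ simple orbits of size $4$ and a central orbit. The $m$ segments then form the path from $0$ to $\infty$, so $d=4m+1$ and $d\mid q-1$. Conversely, take $k=\lambda+\lambda^{-1}$ with $\lambda\in\F_q$ of order $4m+1$, and $\pi=(\infty\ 0\ \gamma_4\ \gamma_8\cdots\gamma_{4m-4})$.
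\end{proof}

\begin{lemma}\label{easy}
If $\pi(0)\ne\infty$ and $q>20\ell-32$, then $\delta_{f_\pi}\ge6$.
\end{lemma}
\begin{proof}
Let $x_1=\pi(0)$. At least $q/2-4$ elements $k\notin\F_4$ have $\tr(1/k)=0$. For each of them $d\ge7$, and the choice $a=x_1V_2/k$ gives $\gamma_4=x_1$. Let $c$ be one of the $\ell-2$ poles other than $0$ and $x_1$. The conditions $c=\gamma_1,\gamma_2,\gamma_3$ read $x_1V_2=ck,\ ckV_1,\ cV_1$. The condition $\rho(c)=c$ reads $c^2k^3+cx_1k^2V_2+x_1^2V_2^2=0$. Together they exclude at most $10$ values of $k$. Any remaining $k$ gives a simple orbit of size $4$ and a central orbit.
\end{proof}

\subsection{Equations for Two Poles}

For a pole $s$, put $t=f(s)$ and $\mu=1+st\ne0$. The conditions $\rho^e(s)=\pi(s)$ are
$$E_1(s):\ (a+s)(b+t)=1,\qquad E_2(s):\ k(k+at+bs+\mu)=\mu.$$
For a second pole $u$, put $v=f(u)$, $\nu=1+uv$, and
\begin{gather*}
p=s+u,\quad r=t+v,\quad \kappa=sv+tu,\quad M=pr=\mu+\nu+\kappa\neq0,\\
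p'=u\mu+s\nu,\quad r'=v\mu+t\nu,\quad L=p'r'.
\end{gather*}
The solutions of $E_1(u)$ are $(a,b)=(u+Y,v+1/Y)$. Substituting into $E_1(s)$ and $E_2(s)$ gives
$$Q_{11}=rY^2+MY+p,\qquad Q_{21}=(vY^2+\nu Y+u)(rY^2+MY+p)+\mu Y^2.$$
We discard the factor $Y$ of $Q_{21}$ when $u=0$, and write $Q_{12}$ for $Q_{21}$ with $s,u$ exchanged. Note that $Q_{11}$ has a root in $\F_q$ if and only if $\tr(1/M)=0$.

Next, $E_2(s)$ and $E_2(u)$ imply $\kappa ka=pk^2+p'(k+1)$ and $\kappa kb=rk^2+r'(k+1)$. Multiplying these shows that $k$ is a root of
$$Q_{22}=Mk^4+\kappa Mk^3+(L+\kappa(\mu+\nu))k^2+L.$$

Call $(a,b)$ \emph{critical} if its short orbits contain two or more poles in total.

\begin{theorem}\label{critical}
If $(a,b)$ is not critical, then $\bct_f(a,b)\le6$ and $\ddt_f(a,b)\le4$. There are $O(\ell^3)$ critical pairs, and each is defined over an extension of degree at most four of $\F_2(\pole)$. Consequently $\max(6,\delta_f)$ can be computed in time polynomial in $\ell$ and $n$.
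\end{theorem}
\begin{proof}
The first assertion is clear. Two simple orbits give a root of one of the nonzero polynomials $Q_{ij}$, and this root determines $(a,b)$, except for $Q_{22}$ with $\kappa=0$. In that case $Q_{22}$ is the square of a quadratic. Then $a$ is a root of $ta^2+(k+\mu+\mu/k)a+sk$, where $s$ is chosen with $(s,t)\ne(0,0)$.

An orbit $\{s,u\}$ gives $(a,b)=(p,r)$. In an orbit of size $4$, the points $(x,f(x))$ sum to zero. If it has exactly two poles, its other elements are the roots of $Q_{11}$. If it has three or more poles, these determine it. In each case $a$ is a sum of two of its elements, and $b$ is a sum of two of their images. Finally, each entry of the BCT is found by taking four steps from every pole and testing for the central orbit.
\end{proof}

\section{Boomerang Uniformity of Permutations of Carlitz Rank Three}

By Lemma \ref{form}, a nondegenerate permutation of rank three is affine equivalent to $f_\pi$ with $\pi=(\infty\ 0\ x_1\ x_2)$. Rescaling $(x_1,x_2,a,b)$ to $(cx_1,cx_2,ca,b/c)$ preserves the orbit sizes. So only $k$ and $\beta=x_2/x_1\notin\F_2$ matter. This $\beta$ is the parameter of $((x^{q-2}+\beta)^{q-2}+1)^{q-2}$ in \cite{JKK20}. Put $\alpha=\beta+1$.

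\begin{theorem}\label{three}
Let $n\ge4$ and $\beta\in\F_q\setminus\F_2$, and let $\delta$ be the boomerang uniformity of $f_\pi$. Define
\begin{align*}
A(W)&=\beta W^4+\alpha(W^2+W+1), & B(W)&=W^4+W^2+\beta W+1,\\
C(W)&=\alpha(W^3+W+1)+W^2, & D(W)&=W^3+\beta W+1.
\end{align*}
\begin{enumerate}[$(1)$]
\item If $\beta^6+\beta^5+\beta^4+\beta+1=0$, then $\delta=14$ when $12\mid n$, and $\delta=12$ otherwise.
\item If $(\beta^5+\beta^3+1)(\beta^5+\beta^3+\beta^2+\beta+1)=0$, then $\delta=12$ for even $n$ and $\delta=10$ for odd $n$.
\item If $\beta\in\F_8$, then $\delta=10$ when $2\mid n$ or $9\mid n$. For the other $n$, one has $\delta=8$ if $\beta^3+\beta^2+1=0$, and $\delta=6$ if $\beta^3+\beta+1=0$.
\item For every other $\beta$, the first applicable line below gives $\delta$, where roots are taken in $\F_q$:
\begin{itemize}
\item[] $\delta=10$ if $AB$ has a root of trace $0$, or if $n$ is even and $\tr(1/\beta)=0$;
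\item[] $\delta=8$ if $AB$ has a root, or $CD$ has a root of trace $0$, or $\tr(1/\beta)=0$;
\item[] $\delta=6$ otherwise.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{remark}
Up to changes of variable and the Frobenius map, $A$, $B$, $C(Z^2+Z)$ and $D(Z^2+Z)$ are the polynomials $h_{12},h_{13},g_1,g_2$ of \cite[Theorem 7.1]{JKK20}. The last line of $(4)$ recovers that theorem. Part $(3)$ shows that its statement in the arXiv version needs one exception: if $\beta^3+\beta+1=0$ and $n\equiv\pm3\pmod{18}$ with $n>3$, then $h_{13}(1/\beta)=0$ but $\delta=6$.
\end{remark}

An entry $\bct_f(a,b)\ge8$ needs at least two short orbits with poles. We examine the possible configurations in three lemmas and then prove the theorem. The substitution $x\mapsto1/x$ exchanges the roles of $\sigma$ and $\tau$, reverses the path and preserves $\beta$. Under this symmetry the poles $0$ and $x_2$ exchange roles.

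If $E_e(0)$ and $E_{e'}(x_1)$ hold, then $x_1=\rho^e(0)$ and $x_2=\rho^{e+e'}(0)$. If $E_e(0)$ and $E_{e'}(x_2)$ hold, then $x_1=\rho^e(0)$ and $x_2=\rho^{-e'}(\infty)$. By \eqref{path} we obtain Table \ref{rel}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
poles & $(e,e')$ & relation & equivalent form\\ \hline
$0,x_1$ & $(2,2)$ & $\alpha=1/V_4(k)$ & $A(1/k)=0$\\
$0,x_1$ & $(2,1)$ & $\alpha=1/V_4(k+1)$ & $A(1/(k+1))=0$\\
$0,x_1$ & $(1,2)$ & $\alpha=k/V_3$ & $C(1/k)=0$\\
$0,x_1$ & $(1,1)$ & $\alpha=1/V_2$ & \\
$0,x_2$ & $(2,2)$ & $\beta=V_2^2/k^3$ & $B(1/k)=0$\\
$0,x_2$ & $(2,1),(1,2)$ & $\beta=V_1V_2/k^2$ & $D(1/k)=0$\\
$0,x_2$ & $(1,1)$ & $\beta=V_1^2/k$ & \\ \hline
\end{tabular}
\caption{Relations imposed by two poles}\label{rel}
\end{table}

\begin{lemma}\label{two}
The two poles in a row of Table \ref{rel} lie in simple orbits of sizes $2e,2e'$, for some $(a,b)$ with $ab=k$, if and only if the relation holds and $d>2(e+e')+1$. A central orbit is then present if and only if $\tr(1/k)=0$. The relation implies the inequality, except in three cases:
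\begin{itemize}
\item $A(1/k)=0$ with $d=7$ and $\beta=k^2$;
\item $B(1/k)=0$ with $d=7$ and $\beta=k+1$;
\item $C(1/k)=0$ with $d=5$ and $\beta\in\F_4$.
\end{itemize}
\end{lemma}
\begin{proof}
The inequality says that the two segments fit into the path without overlapping and leave room for a third. All poles then lie on the path, so none is fixed by $\rho$. For the last assertion, substitute the roots of $k+1$, $V_2$, $V_3$ and $k^3+k+1$, for which $d=3,5,7,9$. When $d\le2(e+e')+1$, one gets $\beta\in\{0,1,\infty\}$ outside the listed cases.
\end{proof}

For $d=7$ and $d=9$ we have $k\in\F_8$, and \eqref{path} gives
\begin{equation}\label{small}
\begin{aligned}
d=7:&\quad (\gamma_1,\ldots,\gamma_5)=a\,(1,k^2,k^3,k^4,k^6),\\
d=9:&\quad (\gamma_1,\ldots,\gamma_7)=a\,(1,k^4,k^5,k^3,k,k^2,k^6).
\end{aligned}
\end{equation}
The roots of $X^3+X^2+1$ are $k,k^2,k^4$ in the first case and $k^3,k^5,k^6$ in the second. Let $\epsilon=1$ if $d\mid q-1$, and $\epsilon=0$ otherwise.

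\begin{lemma}\label{triple}
If all three poles lie in simple orbits, then $d\in\{7,9,11,13\}$ and $\bct_f(a,b)=d-1+2\epsilon$. Each of $d=7,9$ occurs exactly when $\beta^3+\beta^2+1=0$. The values $d=11$ and $d=13$ occur exactly for the $\beta$ in parts $(2)$ and $(1)$ of Theorem \ref{three}, respectively.
\end{lemma}
\begin{proof}
The three segments, of lengths $2e_0,2e_1,2e_2$, form the whole path. For $d=7,9$, use \eqref{small}. For $d=11$, one has $(e_0,e_2)=(2,2)$, $(2,1)$ or $(1,2)$. Reducing the relations of Table \ref{rel} modulo $V_5$ gives $\beta=k^4+k$ in the first case and $\beta=k^4+k^2$ in the other two. Their minimal polynomials are $X^5+X^3+1$ and $X^5+X^3+X^2+X+1$. For $d=13$, one has $\beta=V_2^2/k^3=k^4$ modulo $V_6$. In all cases $\F_2(k)=\F_2(\beta)$, and the conjugates of $k$ give all conjugates of $\beta$.
\end{proof}

\begin{lemma}\label{double}
Suppose that one pole lies in a simple orbit, the other two lie in a common short orbit, and $\bct_f(a,b)\ge8$. Then either $\beta^3+\beta^2+1=0$, or $k=1$ and $\tr(1/\beta)=0$. The entry is $8$ for odd $n$ and at most $10$ for even $n$. Conversely, if $\tr(1/\beta)=0$, there is an entry equal to $8$ for odd $n$ and to $10$ for even $n$.
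\end{lemma}
\begin{proof}
Let the simple orbit have size $2e$. By symmetry its pole is $0$ or $x_1$.

Suppose first that $x_1=\gamma_i$ and $x_2=\gamma_j$ both lie on the path. The two orbits cover the path, so $d-1\le2e+4$ and the entry is $d-1+2\epsilon$. Hence $d=7$ or $9$. If the simple pole is $0$, then $i=2e$ and $j>i$ is odd. If it is $x_1$, then $i$ is odd and $j=i-2e$. (The other parities give three simple orbits.) The possible pairs $(i,j)$ are
$$d=7:\ (2,3),(2,5),(4,5),(3,1),(5,3),(5,1);\qquad d=9:\ (4,5),(4,7),(5,1),(7,3).$$
By \eqref{small}, each gives $\beta^3+\beta^2+1=0$. Also $9\mid q-1$ requires $n$ to be even.

Next let the simple pole be $0$, and let $x_2$ be off the path. The other orbit consists of the last $d-1-2e\ge2$ edges of the path and the whole component of $x_2$. Hence $\rho(x_2)=x_2$ and $d=2e+3$, and the entry is $2e+4$. Thus $e=2$, $d=7$ and $x_2\in\{ak,a(k+1)\}$. This gives $\beta\in\{k^4,k\}$, and again $\beta^3+\beta^2+1=0$.

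Finally let the simple pole be $x_1$, with $x_1,x_2$ on a cycle of length $2d$. The other orbit has size $(d-1)+(2d-2e)$, so $d=3$, $k=1$ and $e=2$. Scaling to $a=b=1$, we have $x_1=\rho(x_2)=(x_2+1)/x_2$, that is, $x_2^2=\beta(x_2+1)$. This is solvable if and only if $\tr(1/\beta)=0$. Any solution produces the configuration, with entry $8+2\epsilon$, and here $\epsilon=1$ exactly for even $n$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{three}.}
We first show $\delta\ge6$. For $n\ge5$ this is Lemma \ref{easy}. Let $n=4$ and $g^4=g+1$. By Lemma \ref{double} we may assume $\tr(1/\beta)=1$, so $\beta$ is conjugate to $g^4$ or $g^{12}$. Take $k=g^7$, for which $d=15$. The relations $\alpha=1/V_4$ and $\alpha=1/V_2$ give $\beta=g^4$ and $\beta=g^{12}$, and Lemma \ref{two} yields entries of at least $6$.

The three lemmas describe all entries of at least $8$, and only Lemma \ref{triple} gives entries above $10$. Since $11\mid q-1$ exactly when $10\mid n$, and $13\mid q-1$ exactly when $12\mid n$, parts $(1)$ and $(2)$ follow.

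In part $(4)$, three simple orbits do not occur. Two simple orbits of size $4$ give $10$ or $8$, according as $\tr(1/k)$ is $0$ or $1$. Simple orbits of sizes $4$ and $2$ give $8$ or $6$ in the same way. The second row of Table \ref{rel} adds nothing, as it implies that $A$ has a root. The exceptional root of $C$ for $\beta\in\F_4$ has trace $0$ only when $4\mid n$, and then $\tr(1/\beta)=0$ gives $\delta=10$ anyway. Together with Lemma \ref{double}, this proves $(4)$.

In part $(3)$, even $n$ gives $\tr(1/\beta)=0$ and $\delta=10$. Let $n$ be odd. Evaluating Table \ref{rel} on $\F_8$ shows that $AB$ has exactly one root $w_0$ in $\F_8$. It is the exceptional root of Lemma \ref{two}, and it has trace $0$ because $d=7$. The polynomials $A,B$ are separable, and the roots of each sum to zero. So one of them has an irreducible cubic factor over $\F_8$, whose roots have relative trace $w_0$ and hence absolute trace $0$. The other has no root in $\F_q$. Therefore $\delta=10$ if and only if $9\mid n$.

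Suppose $9\nmid n$. If $\beta^3+\beta^2+1=0$, Lemma \ref{triple} gives $\delta=8$. If $\beta^3+\beta+1=0$, then $\tr(1/\beta)=1$, and $A$, $C$, $D$ have no root in $\F_8$, hence none in $\F_q$. Thus $\delta=6$. \qed

\section{Carlitz Rank of Permutations of Boomerang Uniformity Below Six}

\begin{theorem}\label{lower}
There is an absolute constant $c$ such that every $f=f_\pi$ with $\ell\ge2$ poles satisfies the following.
\begin{enumerate}[$(1)$]
\item If $\ell\le q/5-cq^{3/4}$, then $\delta_f\ge6$.
\item If $\ell\le q/3-cq^{3/4}$, then $f$ is not APN.
\end{enumerate}
Both assertions also hold for every permutation of Carlitz rank $m\ge2$, with $m$ in place of $\ell$.
\end{theorem}

\begin{remark}
The bounds near $q/6$ in \cite{JKK20,MT25} come from a single modified point, and the curve $Y_s$ below parametrizes the triples counted in \cite{MT25}. The improvement comes from averaging over all poles.
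\end{remark}

Call a pole $s$ \emph{ordinary} if $s\ne0$ and $s'=\pi(s)\ne\infty$. For such $s$, let $Y_s$ be the curve
$$\xi_1+\xi_2+\xi_3=s,\qquad \xi_1^{-1}+\xi_2^{-1}+\xi_3^{-1}=t.$$
With $a=\xi_2+\xi_3$ and $b=\xi_1^{-1}+\xi_2^{-1}$, this is the curve $E_2(s)$, and $\xi_1,\xi_2,\xi_3$ are the intermediate points $\sigma s,\rho s,\sigma\rho s$. Let $X_s$ be obtained from $Y_s$ by adjoining the fixed points $y,y'$ of $\rho$.

\begin{lemma}\label{fibre}
Let $s,u$ be ordinary poles with $s\notin\{u,\pi(u)\}$. The curves $X_s,Y_s$ are absolutely irreducible. So are the fibre products of $Y_s$ and $Y_u$ over each $\xi_i$, and of $X_s$ and $X_u$ over each of $\xi_1,\xi_2,\xi_3,y,y'$.
\end{lemma}
\begin{proof}
We work over $\overline\F_q$. Given $\xi=\xi_i$, the other two coordinates are the roots of
$$T^2+(\xi+s)T+\frac{\xi(\xi+s)}{t\xi+1}.$$
This is the Artin--Schreier extension defined by $\xi/((\xi+s)(t\xi+1))$, and it is ramified exactly at $s$ and $s'$. Since $Y_u$ is unramified at $s$, the assertions on $Y_s$ follow.

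The cover $X_s\to Y_s$ is the Artin--Schreier extension defined by $w=1/(ab)$. The product of $\xi+\xi_j$ over the two other coordinates $\xi_j$ is $\mu\xi^2/(t\xi+1)$. Using this, the trace of $w$ down to the $\xi$-line is found to be
$$\frac{t\xi+1}{\mu},\qquad \frac{(\xi+s)(t\xi+1)}{\mu\xi},\qquad \frac{\xi+s}{\mu\xi}\qquad\text{for }i=1,2,3.$$
Each has a simple pole at $0$ or $\infty$, where $Y_s$ is unramified. Hence $X_s$ is irreducible of degree four over the $\xi$-line, and its Galois group is dihedral of order $8$.

For $\xi\notin\{0,\infty,s,s'\}$, the three coordinates are finite, nonzero and distinct, so $X_s$ is unramified there. In particular, $X_u$ is unramified at $s$. The Galois group of $X_s$ over the Galois closure of $X_u$ is therefore a normal subgroup containing the inertia groups at $s$. It contains the centre and an element exchanging the two sheets of $Y_s$, so it is transitive.

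For the function $y$, note that $\rho$ multiplies $(x+y)/(x+y')$ by $(y/y')^2$, as one sees at $x=\infty$. Thus $E_2(s)$ becomes
$$\Phi(y)=\Phi(y'),\qquad \Phi(T)=T^4(T+s)/(T+s').$$
So $y'$ is a root of $\big(T^5+sT^4+\Phi(y)(T+s')\big)/(T+y)$. This quartic is Eisenstein at $y=s$ and separable for $y\notin\{0,\infty,s,s'\}$. Hence $X_s$ is totally ramified at $s$, where $X_u$ is unramified, and the fibre product is irreducible. The case of $y'$ is symmetric.
\end{proof}

\noindent{\bf Proof of Theorem \ref{lower}.}
By Lemmas \ref{form} and \ref{easy}, it suffices to treat $f_\pi$ with $\ell\ge3$. Then there are $N\ge\ell-2\ge\ell/3$ ordinary poles. Fix one of the five functions in Lemma \ref{fibre}, and let $n_s(x)\le4$ be the number of rational points of $X_s$ at which it takes the value $x\in\F_q$. All our curves have bounded degree, so the Hasse--Weil bound gives
$$\sum_xn_s(x)=q+O(\sqrt q),\qquad \sum_xn_s(x)n_u(x)=q+O(\sqrt q).$$
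The second estimate holds for all but at most $2N$ pairs $(s,u)$. Hence
$$\sum_{x\in\F_q}\Big(\sum_s(n_s(x)-1)\Big)^2=O(Nq+N^2\sqrt q).$$
By the Cauchy--Schwarz inequality, the mean over $s$ of $\sum_{x\in\pole}n_s(x)$ is $\ell+O(q^{3/4})$.

Add these estimates for the five functions. For some $s$, at least $q-5\ell-O(q^{3/4})$ rational points of $X_s$ have $a,b\in\F_q^*$ and all five values outside $\pole\cup\{\infty\}$. Any such point gives a simple orbit of size $4$ and a central orbit, so $\delta_f\ge6$.

The same argument on $Y_s$, with the three functions $\xi_i$, leaves $q-3\ell-O(q^{3/4})$ points. Each gives an orbit of size $4$, so $\delta_f\ge4$. \qed

\section{Boomerang Uniformity Six in Every Carlitz Rank}

\begin{theorem}\label{exist}
There is an absolute constant $c$ such that, for all $m\ge3$ and $n\ge cm$, some permutation $f$ of $\F_{2^n}$ has $\crk(f)=m$, $\Delta_f=4$ and $\delta_f=6$.
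\end{theorem}

\begin{remark}
The hypothesis $m\ge3$ is necessary, since in rank two the value six does not occur when $3\mid n$ \cite{LQSL19}.
\end{remark}

We take $\pi=(\infty\ x_0\ x_1\cdots x_{m-1})$ with $x_0=0$, and choose the $x_i$ one at a time. The proof is completed at the end of the section.

\subsection{A Sufficient Condition}

\begin{lemma}\label{crit}
One has $\delta_f\le6$ and $\Delta_f\le4$ if the following hold for all choices of distinct poles.
\begin{enumerate}[\rm(i)]
\item $Q_{11}$ and $Q_{22}$ have no root in $\F_q$.
\item No solution $(a,b)\in(\F_q^*)^2$ of $E_2(s),E_1(u)$ has $\tr(1/k)=0$.
\item $(s_1+s_2+s_3)(f(s_1)+f(s_2)+f(s_3))\ne1$ and $s_1+s_2+s_3+s_4\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (i) and (iii), an orbit of size $4$ contains at most one pole. By (i), there is at most one simple orbit of each size. If both sizes occur, (ii) excludes the central orbit. If an orbit consists of two poles, then $k=M$ and $\tr(1/k)=1$, so there is no central orbit, and (iii) excludes any other orbit of size $2$.
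\end{proof}

At step $j$, where $1\le j\le m-2$, the elements $x_1,\ldots,x_j$ are given and we choose $z=x_{j+1}$. Write $x=x_j$. This step completes the data of the pairs of poles $(x_i,x)$ with $i<j$. If $j=m-2$, it also completes the pairs $(x_i,z)$ with $i\le j$.

Let $\mathcal Q_j$ be the list of the polynomials $Q_{11},Q_{22},Q_{21},Q_{12}$ of these pairs, with the following replacements taken from Table \ref{rel}.
\begin{itemize}
\item For $(x_0,x_1)$ and $(x_{m-2},x_{m-1})$, use $Q_{11},A,C$ with $\beta=z/x$. When $m=3$, the two pairs give the same conditions and are listed once.
\item For $(x_0,x_{m-1})$, use $Q_{11},B,D$ with $\beta=z/x_1$.
\end{itemize}

For a cubic or quartic $Q=\sum h_iT^i$, put
$$\chi(Q)=\frac{(h_2^2+h_1h_3)^3}{(h_4h_1^2+h_3h_2h_1+h_0h_3^2)^2}.$$
The cubic resolvent of $Q$ (or $Q$ itself, if it is a cubic) has the same splitting field as $Z^3+\chi Z+\chi$. The sign character of its Galois group corresponds to the extension $Z^2+Z=\chi+1$ \cite{Ber76}. For $Q_{11}$ we put $\chi=1/M$. We write $\chi\sim\chi'$ if $\chi+\chi'$ has the form $h^2+h$. Direct substitution gives
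\begin{equation}\label{ABCD}
\chi(A)\sim\alpha/\beta,\qquad \chi(B)\sim1/\beta,\qquad \chi(C)\sim\beta/\alpha,\qquad \chi(D)=\beta^3.
\end{equation}

A root $w$ of $C$ satisfies $1/\alpha=w+w^{-1}+w^{-2}$, so $\tr(w)=\tr(1/\alpha)$. By \eqref{ABCD}, the Frobenius permutation of the roots of $C$ is odd exactly when $\tr(1/\alpha)=1$. Therefore
\begin{equation}\label{Csplit}
C\text{ has a root of trace }0\quad\Longleftrightarrow\quad C\text{ splits completely over }\F_q.
\end{equation}
So (i) and (ii) hold for the pairs of step $j$ if $C$ does not split completely and no other member of $\mathcal Q_j$ has a root in $\F_q$.

\subsection{Galois Groups}

\begin{lemma}\label{group}
Let $G\le\prod\Sym(d_i)$, with $d_i\in\{2,3,4\}$, project onto every factor. If the sign characters of the factors with $d_i\ge3$ are pairwise distinct, then $G\supseteq\prod\Alt(d_i)$. This remains true if exactly two of these characters coincide and the corresponding maps onto $\Sym(3)$ have different kernels.
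\end{lemma}
\begin{proof}
Each factor with $d_i\ge3$ gives a chief factor of $G$ of order $3$, and each factor with $d_i=4$ also gives one of order $4$. These are nontrivial $G$-modules, and each determines the sign character, so they are pairwise nonisomorphic. None of them occurs in the abelian group $G/(G\cap\prod\Alt(d_i))$. By the Jordan--H\"older theorem they all occur in $G\cap\prod\Alt(d_i)$, which therefore has full order.

In the additional case, the modules of order $4$ still have different kernels. The image of $G$ in $\Sym(3)^2$ has order $18$, so the repeated module of order $3$ occurs twice.
\end{proof}

\begin{prop}\label{galois}
Let $x_1,\ldots,x_j$ be indeterminates, and let $K$ be the algebraic closure of $\F_2(x_1,\ldots,x_j)$. The Galois group of $\mathcal Q_j$ over $K(z)$ contains the product of the alternating groups. The sign characters of the quadratics and of the cubics other than $C$ are linearly independent.
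\end{prop}
\begin{proof}
Put $\zeta=uv$ and $\Lambda=\mu\zeta^2M+\nu^3$. The coefficients of $Q_{21}$, starting from $Y^4$, are $vr$, $r(1+vs)$, $\nu+\zeta M$, $p(1+ut)$ and $up$. One obtains
\begin{equation}\label{chis}
\chi(Q_{22})\sim\frac{(L+\kappa(\mu+\nu))^3}{L\kappa^2M^2},\qquad
\chi(Q_{21})=\frac{\nu^3\big(\nu(1+M)^2+\mu M\big)^3}{M^2\Lambda^2}.
\end{equation}
We locate poles of these functions of $z$, using that a pole of odd order cannot be removed by adding $h^2+h$.

\medskip\noindent\emph{Step 1: quartics of nonadjacent pairs.}
If $\zeta\ne0$, put $J=1+\zeta M$. Then $\zeta^2(\nu(1+M)^2+\mu M)=\nu J^2+\Lambda$. Hence, up to terms regular at the zeros of $\Lambda$,
$$\chi(Q_{21})\sim\frac{\nu^3J^3(\nu^2+\zeta M)}{\zeta^6M^2\Lambda}.$$
Modulo $\Lambda$, the factors $J$ and $\nu^2+\zeta M$ equal $(\mu\zeta+\nu^3)/(\mu\zeta)$ and $\nu^2(\mu\zeta+\nu)/(\mu\zeta)$. These are nonzero functions of $\mu,\nu$ alone. We claim that each $\chi$ in the following table has simple poles at the zeros of the listed polynomial. Here $o=x_i+x_{i+1}$.
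$$\begin{array}{|l|c|l|}\hline
\text{pair}&Q&\text{polynomial in }z\\ \hline
(x_i,x),\ 0\le i\le j-2&Q_{22}&z+o+x\\
(x_i,x),\ 0\le i\le j-2&Q_{21}&x_{i+1}^2(z+x)^3+x^2o(x_i+x)(z+x_{i+1})\\
(x_i,x),\ 1\le i\le j-2&Q_{12}&x_i^2(x_i+x)(z+x)(z+x_{i+1})+o^3z^2\\
(x_i,z),\ 1\le i\le j-1&Q_{22}&oz+x_ix_{i+1}\\
(x_i,z),\ 1\le i\le j-1&Q_{12}&x_i^2(z+x_i)+o^3\\ \hline
\end{array}$$
The entries for $Q_{22}$ are simple factors of $L$, prime to $\kappa M(\mu+\nu)$. The other entries are the numerators of $\Lambda$, and they are separable and irreducible over $\F_2(x_1,\ldots,x_j)$. To see the irreducibility, regard the second as a quadratic in $x_i$ and the third as a quadratic in $x$. Each then defines an Artin--Schreier extension with a simple pole at $z=x_{i+1}$. For $i=0$, remove the factor $x_1$ from the second, which becomes linear in $x_1$. None of these numerators divides a nonzero function of $\mu,\nu$ alone, since $\Lambda$ involves $M$. This proves the claim.

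All other possible poles of the functions $\chi(Q)$, $Q\in\mathcal Q_j$, are among $0$, $\infty$, the $x_l$, $x_ix_{i+1}/x$ and $(x_i^{-1}+x_{i+1}^{-1}+x^{-1})^{-1}$. The listed polynomials are pairwise coprime and do not vanish at these points. So each character in the table is nontrivial and differs from all the other sign characters.

\medskip\noindent\emph{Step 2: the remaining cubics and quartics.}
If $\zeta=0$, then \eqref{chis} reduces to $\chi(Q_{21})\sim st/M+st+\mu M(M+st)^2$. For the cubic $Q_{21}$ of $(x_i,z)$, which is $D$ when $i=0$, this gives
$$\theta_i=\frac{x_i}{z+x_i}+(\text{a polynomial of degree }3\text{ in }z)\qquad(0\le i\le j-1).$$
For the cubic $Q_{12}$ of $(x_0,x)$, $j\ge2$, it gives
$$\theta'=\frac{x_1}{z+x_1}+\frac{x(1+x/x_1)^3}{z}.$$

For the adjacent pair $(x_{j-1},x)$, $j\ge2$, write $y=x_{j-1}$. Then $\mu=1+y/x$, $\nu=1+x/z$, $\kappa=1+y/z$, $M=\mu\nu$, $L=\kappa^2$ and $\Lambda=\nu\kappa^2$. Formula \eqref{chis} and its symmetric version reduce to
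$$\chi(Q_{22})\sim\frac{\mu\nu}{\kappa},\qquad \chi(Q_{21})\sim\frac{\nu}{\mu^2\kappa},\qquad \chi(Q_{12})\sim\frac{\mu}{\nu^2\kappa}.$$
These are regular at $0$ and $\infty$. At $z=y$ they have simple poles with the distinct residues $(x+y)^2/x$, $x^2/(x+y)$ and $y^3/(x(x+y))$.

Finally, by \eqref{ABCD}, the polynomials $A,B,C$ give $x/z$, $x_1/z$ and $x/(z+x)$. Comparing poles and residues, all characters in this step are nontrivial and distinct, except for $A$ and $B$ when $m=3$. In that case, the resolvent of $A$ is totally ramified at $\beta=1$ and that of $B$ is unramified there, so their splitting fields differ.

\medskip\noindent\emph{Step 3: each group is symmetric.}
The polynomials $A,B,C,D$ are irreducible, being linear in $\beta$ with coprime coefficients. The resolvents of $A$ and $B$ are irreducible because their $\chi$ is a $2$-power of a M\"obius function of $\beta$.

Specialize $x_i\mapsto0$, $x_{i+1}\mapsto x$ for a pair $(x_i,x)$, and $x_i\mapsto0$ for a pair $(x_i,z)$. By Table \ref{rel}, each cubic or quartic in $\mathcal Q_j$ specializes, up to a change of variable and a possible linear factor, to one of $A,B,C,D$. Hence all cubics and all resolvents are irreducible, and so are the quartics $Q_{22}$ and $Q_{21}$.

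A quartic $Q_{12}$ has degree one in $z$ or $1/z$. It has no root independent of $z$, since no $(a,b)$ satisfies $E_2$ for all $z$. So it is irreducible too. The signs are nontrivial, so all the groups are symmetric groups, and Lemma \ref{group} applies.

\medskip\noindent\emph{Step 4: independence.}
Up to constants, the quadratics of $(x_i,x)$ and $(x_i,z)$ give
$$\phi_i=\frac{x_{i+1}^2}{(x_i+x)(z+x_{i+1})},\qquad \psi_i=\frac{x_{i+1}}{z+x_i}\quad(0\le i\le j-1),\qquad \psi_j=\frac{x}{z+x}.$$
For $j=1$, the list contains at most $\phi_0,\psi_0,\theta_0$, and these have different poles. Let $j\ge2$, and consider a relation among the $\phi_i,\psi_i,\theta_i,\theta'$.

At $z=x$, the residues of $\phi_{j-1}$ and $\psi_j$ are independent over $\F_2$. At $z=x_l$, $1\le l<j$, the residues of $\phi_{l-1},\psi_l,\theta_l$ are $x_l^2/(x_{l-1}+x)$, $x_{l+1}$ and $x_l$, which are also independent. The only other function with a pole there is $\theta'$, for $l=1$, with residue $x_1$. So the relation involves only $\psi_0$, $\theta_0$ and $\theta_1+\theta'$. The residues at $z=0$ exclude $\psi_0$ and $\theta_1+\theta'$, and $\theta_0$ is nontrivial.
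\end{proof}

\noindent{\bf Proof of Theorem \ref{exist}.}
For each $j$, Proposition \ref{galois} follows from $O(m^2)$ conditions of two kinds. The first is the nonvanishing of the differences $x_l+x_{l'}$ and of the sums of residues and leading coefficients in Step 4. The second is the absolute irreducibility of a polynomial in two variables: a member of $\mathcal Q_j$, a resolvent, or the Artin--Schreier polynomial of one sign or of a product of two signs.

Up to renaming the $x_i$, only finitely many polynomials occur, independently of $m$. By the Bertini--Noether theorem \cite[Section 9.4]{FJ08}, each condition survives specialization outside the zeros of a nonzero polynomial over $\F_2$ of bounded degree. The conditions in Lemma \ref{crit}(iii) are also of this form. Indeed, for poles $x_h,x_i,x_l$ with $h<i<l$, the product there has a pole along $x_{i+1}=0$, so it is not identically $1$. Let $R\in\F_2[X_1,\ldots,X_{m-1}]$ be the product of all these polynomials and of the $X_i$. It is nonzero, of degree $O(m^4)$.

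Choose $x_1$ so that $R(x_1,X_2,\ldots)\ne0$. Inductively, suppose that $R(x_1,\ldots,x_j,X_{j+1},\ldots)\ne0$. Then the conclusion of Proposition \ref{galois} holds for the geometric Galois group $G_0$ of $\mathcal Q_j$ over $\F_q(z)$.

By the independence of the signs, the Frobenius coset of $G_0$ contains an element that is odd on every quadratic and even on every cubic other than $C$. Multiply it by a suitable element of the product of the alternating groups. We obtain an element $g$ that is nontrivial on the roots of $C$ and fixes no root of any other member of $\mathcal Q_j$. Here we use that $\Sym(4)$ has elements without fixed points of both parities.

The list $\mathcal Q_j$ has $O(m)$ members of bounded degree. So $\#G_0=2^{O(m)}$, and by Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti09} the splitting field has genus $\mathfrak g=2^{O(m)}$. We use the Chebotarev theorem in the form given by the Hasse--Weil bound for the twist by $g$ \cite[Section 6.4]{FJ08}: at least
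$$\frac{q-2\mathfrak g\sqrt q}{\#G_0}-O(m)$$
values $z\in\F_q$ preserve the degrees and separability of the members of $\mathcal Q_j$ and have Frobenius conjugate to $g$. For $n\ge cm$ this number exceeds $\deg R$, so one of these values keeps $R$ nonzero. This completes the induction.

By Lemma \ref{crit}, $\delta_f\le6$ and $\Delta_f\le4$. Lemma \ref{easy} gives $\delta_f=6$, so $f$ is not APN and $\Delta_f=4$. Lemma \ref{form} gives $\crk(f)=m$. \qed

\section{Applications to Counting and to Modifications on Subfields}

\begin{corollary}
In Carlitz rank three, the number of $\beta\in\F_q$ giving boomerang uniformity six is $\frac{35}{576}q+O(\sqrt q)$ for even $n$, and $\frac{35}{1152}q+O(\sqrt q)$ for odd $n$.
\end{corollary}
\begin{proof}
The roots of $D$ sum to zero, so the Galois group of $D(Z^2+Z)$ lies in $\F_2^2\rtimes\Sym(3)=\Sym(4)$. Let $w$ be a root of $D$. The splitting field of $D$ is the Artin--Schreier extension of $\overline\F_q(w)$ defined by $\beta^3=(w^2+1/w)^3$, which is ramified at $w=0$. It therefore differs from the extension $Z^2+Z=w$, and the group is all of $\Sym(4)$. Of its $24$ elements, $14$ fix no root of $D(Z^2+Z)$: the eight of order three, and half of the twelve odd ones.

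By Lemma \ref{group} and Step 2 above, the joint geometric group of $A,B,C,D(Z^2+Z)$ contains the product of the alternating groups. The classes $1/\beta,1/\alpha,\beta^3$ are independent. We apply the Chebotarev theorem to the conditions in Theorem \ref{three}(4).

The condition $\tr(1/\beta)=1$ has density $\frac12$. By \eqref{ABCD}, it makes Frobenius odd on $A$, and odd or even on $B$ according as $n$ is even or odd. Half of the odd elements of $\Sym(4)$ and a quarter of the even ones have no fixed point. By \eqref{Csplit}, the condition on $C$ has density $\frac56$. For even $n$ the total is $\frac12\cdot\frac12\cdot\frac12\cdot\frac56\cdot\frac7{12}=\frac{35}{576}$, and for odd $n$ it is half of this.
\end{proof}

This explains the counts computed in \cite[Table 1]{JKK20}, as the following comparison shows.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$n$&18&20&22\\ \hline
count in \cite{JKK20}&16020&63760&252538\\
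$35q/576$, rounded&15929&63716&254862\\ \hline
\end{tabular}
\end{center}

The differential uniformity of modifications on subfields is studied in \cite{ZHS14,Cal21}. Theorem \ref{critical} controls their boomerang uniformity as well.

\begin{corollary}
Let $K$ be a subfield of $\F_q$ with $[\F_q:K]$ prime to $6$, and let $g$ be a permutation of $K$. Put $f=g$ on $K$ and $f(x)=1/x$ elsewhere. Then
$$\delta_f\le\max(6,\delta_g),\qquad \Delta_f\le\max(4,\Delta_g).$$
In particular, for all large $n$ divisible by $5$, there is an involution of Carlitz rank at least $q^{1/5}$ with differential uniformity four and boomerang uniformity six.
\end{corollary}
\begin{proof}
All poles lie in $K$, and an element of $\F_q$ of degree at most four over $K$ lies in $K$. So all critical pairs lie in $K^2$. For $a,b\in K^*$, the orbits of the poles and the central orbit lie in $K$, so the entries of $f$ and $g$ coincide. This proves the inequalities.

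For the last assertion, take $\#K=q^{1/5}$ and $g(x)=cx^{\#K-2}$ with $c\in K\setminus\F_2$. Then $\delta_g\le6$, $\Delta_g\le4$, and $f$ is an involution with $\#K$ poles. Apply Lemma \ref{form} and Theorem \ref{lower}.
\end{proof}

\section{Conclusion}

We described the BCT of a modified inverse function by cutting and rejoining the orbits of a dihedral group. This gave the boomerang uniformity of all nondegenerate permutations of Carlitz rank three, and the sharp bounds $6$ and $4m+2$ in rank $m$. In particular, for each $m\ge3$, the least boomerang uniformity in rank $m$ is exactly six once $n\ge cm$.

Two questions remain open. For general $n$, we do not know whether the value six occurs in the ranks between a constant multiple of $n$ and $q/5$, although the subfield construction reaches rank at least $q^{1/5}$ when $5\mid n$. We also do not know whether the constants $\frac15$ and $\frac13$ in Theorem \ref{lower} are optimal. The absolute constants in Theorems \ref{lower} and \ref{exist} have not been computed.

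\end{document}
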